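\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{\bf On the Principle of Equivalence without a Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent\textbf{PACS}: 04.20.Cv

\begin{abstract}
We impose the Principle of Equivalence on a connection that preserves a field of convex light cones, without assuming any metric. Up to dimension five the trace-free torsion is always completely antisymmetric for some Lorentzian metric, and this bound is sharp. For strictly convex differentiable cones the same holds in all dimensions, with exactly one family of exceptions. In four dimensions, trace-free torsion at a single event forces twice differentiable light cones to be Lorentzian everywhere, and we list all the less regular cones that such torsion allows.
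\end{abstract}

\section*{Introduction}
The Principle of Equivalence asks that around every event there be a laboratory in which free bodies are unaccelerated and the propagation of light is uniform to first order. Weyl theorem gives the first half of this requirement for any connection. The second half is a true restriction, since it ties the connection to the light cones.

When spacetime is supplied with a metric, the principle has been argued to select the metric connections with completely antisymmetric torsion. In such an argument the metric is an input. Yet the principle speaks only of free fall and of light, and the possible velocities of a signal may form a convex cone that is not quadratic. Without a metric one cannot even lower an index, so it is not clear that any complete antisymmetry should survive.

One may therefore ask whether the principle itself produces a metric for which torsion is completely antisymmetric, and what the presence of torsion says about the shape of the light cones.

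Here we answer both questions. We first turn the principle into an algebraic condition, which for differentiable cones is already forced by the free fall of light (Theorem~\ref{t1}). We then derive complete antisymmetry and locate its exceptions (Theorem~\ref{t2}). Finally we show that in four dimensions torsion gives rise to the Lorentzian structure of spacetime (Theorem~\ref{t3}).

\section{Geometric Restrictions from\\ Light Cones and Free Fall}
Let $M$ be a connected manifold of dimension $n\geq3$ with a smooth linear connection $D_uw=\partial_uw+\Gamma(u,w)$. We split its torsion as
\begin{equation}
Q(u,w)=\Gamma(u,w)-\Gamma(w,u)=T(u,w)+\alpha(u)w-\alpha(w)u,
\end{equation}
where the operators $T_u=T(u,\cdot)$ are traceless.

A \emph{cone} is a nonempty open convex cone whose closure contains no line. It is called $C^k$ if its boundary is $C^k$ away from the origin, and \emph{strictly convex} if every convex subset of its boundary lies in a ray. A \emph{regular} cone is one that is both $C^1$ and strictly convex. We suppose that a cone $C_x$ is given at each event. Its vectors are called timelike, and the nonzero vectors of its boundary null. Our standing assumption is Causality:
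\begin{itemize}
\item[(C)] parallel transport maps cones onto cones.
\end{itemize}
All the cones are then copies of one cone $C$ in a vector space $V$. We write $G$ for the group of linear automorphisms of $C$, and $\fg$ for its Lie algebra. A nonzero covector $\xi$ \emph{supports} $C$ at $v\in\partial C$ if $\xi\geq0$ on $C$ and $\xi(v)=0$. In that case
\begin{equation}
\xi(Av)=0\qquad(A\in\fg),
\label{tangent}
\end{equation}
because $\xi(e^{tA}v)$ has a minimum at $t=0$.

The stabilizer in $G$ of a timelike $v$ preserves the bounded open set $(C-v)\cap(v-C)$, so it is compact. Hence an element of $\fg$ that kills a timelike vector is \emph{elliptic}, meaning diagonalizable over $\mathbb{C}$ with imaginary spectrum. In particular it is traceless.

We state the Principle of Equivalence as follows:
\begin{itemize}
\item[(E)] each event $o$ is the origin of coordinates in which $\Gamma_o(u,u)$ is parallel to $u$ for all $u$, and the distance from $C_x$ to $C_o$ is $o(|x|)$.
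\end{itemize}
The distance between cones is the Hausdorff distance of their intersections with the unit ball. We call (E) \emph{strict} if the coordinates can be chosen with $\Gamma_o(u,u)=0$, as in Weyl theorem. We shall also consider the requirement that light falls freely:
\begin{itemize}
\item[(L)] for every autoparallel $\gamma$ with null initial velocity there is a neighbourhood of $\gamma(0)$ within which, for all small $\varepsilon>0$, no timelike curve joins $\gamma(0)$ to $\gamma(\varepsilon)$.
\end{itemize}
An antisymmetric bilinear map $T:V\times V\to V$ will be called \emph{admissible} if $T_u\in\fg$ for all $u$. We begin by relating (E) and (L) to admissibility.

\paragraph{Inertial coordinates.}
Transport along coordinate rays from $o$ is $1-\Gamma_o(x,\cdot)+O(|x|^2)$. If $e^{tA}C$ is at distance $o(t)$ from $C$, then dividing $[0,t]$ into $N$ equal steps and letting $N\to\infty$ gives $e^{tA}C=C$. So the second condition in (E) holds if and only if $\Gamma_o(u,\cdot)\in\fg$ for all $u$.

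The first condition says that the symmetric part of $\Gamma_o$ is $\beta(u)w+\beta(w)u$ for a covector $\beta$. Every $\beta$ is obtained by a quadratic change of coordinates. Since $\fg$ contains the identity, (E) therefore says that for some $\chi=2\beta-\alpha$ all the operators $T_u+u\otimes\chi$ lie in $\fg$.

For timelike $v$ the element $T_v+v\otimes\chi-\chi(v)1$ of $\fg$ then kills $v$. Its trace $(1-n)\chi(v)$ must vanish, so $\chi=0$. Thus (E) holds exactly when $T$ is admissible, and it is strict exactly when also $\alpha=0$.

\paragraph{From admissibility to light rays.}
If $T$ is admissible, then
\begin{equation}
\nabla_uw=D_uw-\tfrac12T(u,w)-\alpha(u)w
\label{nabla}
\end{equation}
is torsionless, preserves the cones, and has the same unparametrized autoparallels as $D$. Its curvature takes values in $\fg$.

Let $\xi$ support $C_o$ at $v$, and transport it along $\exp(sv)$ with $\nabla$. By (\ref{tangent}), every Jacobi field $J$ satisfies $\xi(J)''=0$. Hence $\xi(d\exp_vw)=\xi(w)$ for all $w$.

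Now write a timelike curve from $o$, inside a normal neighbourhood, as $\exp c(s)$. Then $c(s)\in C_o$ for small $s>0$. If $c$ first reached $\partial C_o$ at $s_0$, a supporting covector there would give $\xi(c'(s_0))>0$ by the last identity. This is impossible, since $\xi(c(s))$ is positive before $s_0$ and zero at $s_0$. So timelike curves stay in $\exp C_o$, and (L) holds.

\paragraph{From light rays to admissibility.}
Conversely, assume (L) and let $C$ be $C^1$. Take the frame $e(x)$ obtained by transport along the autoparallels from $o$. Its connection form $\omega$ takes values in $\fg$. For a null $v$, the autoparallel $\gamma$ solves $\dot x=e(x)u(s)$ with $u\equiv v$. We argue as in the Pontryagin maximum principle. A continuous variation $\delta$ of $u$ produces a variation $J$ of the curve with
\begin{equation}
J'=\omega(J)v+Q(v,J)+\delta,\qquad J(0)=0 .
\label{var}
\end{equation}
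The map $\delta\mapsto J(\varepsilon)$ is onto. So the values $J(\varepsilon)$ obtained with $\delta(s)\in C-v$ for all $s$ form an open convex set.

Suppose one such $\delta_0$ gave $J(\varepsilon)=0$. The implicit function theorem would give controls $v+t\delta_0+o(t)$, uniformly in $s$, with endpoint $\gamma(\varepsilon)$. They are timelike for small $t>0$, against (L). Hence some nonzero covector $\xi(\varepsilon)$ is nonnegative on that convex set.

Propagate it by the equation adjoint to (\ref{var}), so that $\xi(\varepsilon)J(\varepsilon)=\int_0^\varepsilon\xi(s)\delta(s)\,ds$. Localizing $\delta$ shows that every $\xi(s)$ supports $C$ at $v$. By (\ref{tangent}) the adjoint equation reduces to $\xi'=-\xi\circ Q(v,\cdot)$. As $C$ is $C^1$, all the $\xi(s)$ are proportional. Therefore
\begin{equation}
\xi\circ T_v=\lambda\,\xi
\label{eigen}
\end{equation}
for every null $v$ and supporting $\xi$, with some number $\lambda$.

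We show that $\lambda$ vanishes almost everywhere. Write $V=\R\oplus\R^{n-1}$, with $\overline C$ the cone over $\{1\}\times\Omega$ and $0$ interior to $\Omega$, and let $f(\theta)$ be the support function of $\Omega$. Then $\xi=(f,-\theta)$ supports $C$ at $v=(1,\partial f)$, for any choice of subgradient. By Alexandrov's theorem \cite{rw}, at almost every $\theta$ the subgradient is differentiable, with a symmetric derivative $f_{ij}$. At such a point $\lambda$ is differentiable too. Differentiate (\ref{eigen}) in $\theta_i$, evaluate on the basis vector $e_i$ of $\R^{n-1}$, and sum:
\[
\sum_i(\partial_i\xi)(T_ve_i)+\sum_{i,j}f_{ij}\,\xi(T(e_j,e_i))
=-\sum_i\theta_i\partial_i\lambda-(n-1)\lambda .
\]
The covectors $-\partial_i\xi$ kill $v$ and are dual to the $e_i$, so the first sum is $-\tr T_v=0$. The second vanishes by antisymmetry, and the third because $\lambda$ is constant along the ray of $\theta$. So $\lambda=0$.

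Thus $\xi(T_uv)=0$ for almost every $\theta$. This says that the linear vector field $\xi\mapsto\xi\circ T_u$ is tangent almost everywhere to the Lipschitz boundary of the dual cone. By the divergence theorem it annihilates the indicator function of the dual cone as a distribution, so its flow preserves that cone. Hence $T_u\in\fg$, and we have our first result.

\begin{theorem}\label{t1}
Under {\rm(C)}, condition {\rm(E)} holds if and only if $T$ is admissible at every event, and it is strict if and only if moreover $Q=T$. It implies {\rm(L)}, and for $C^1$ cones it is equivalent to {\rm(L)}.
\end{theorem}

Differentiability cannot be dropped from the last assertion. Take the positive orthant in $\R^n$, with $\Gamma^2_{12}=1$ as the only nonzero coefficient. Null autoparallels stay in coordinate hyperplanes, so (L) holds. But $T\neq0$, while $\fg$ has no nonzero elliptic element, so $T$ is not admissible.

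Every admissible $T$ does occur: take $M=V$ with constant cones and $\Gamma=\frac12T$.

\paragraph{The algebra of admissible torsions.}
We now look for a metric $\eta$ for which $\eta(T(u,w),z)$ is completely antisymmetric, that is, for which every $T_u$ is skew. Let $P$ be the space of admissible tensors, and let $\fh$ be the span of all $T_u$ with $T\in P$. Since $G$ preserves $P$, the space $\fh$ is an ideal of $\fg$. It is spanned by the elliptic operators $T_v$ with $v\in C$. It is enough to find an $\fh$-invariant metric. We write $V^{\fh}$ for the vectors killed by $\fh$, and we collect four facts.

(a) \emph{For $v\in C$ put $F_v=\bigcap_{T\in P}\ker T_v$. Then $V=F_v\oplus\fh v$, both summands are invariant under the stabilizer of $v$, and $V^{\fh}\subset F_v$.} Indeed $\fh v=\sum_T\operatorname{im}T_v$ by antisymmetry, and all the $T_v$ are skew for one inner product.

(b) \emph{If $X\in\fg$ is nilpotent and nonzero, then $X^2v\neq0$ for all $v\in C$, and the last nonzero power of $X$ maps $C$ into $\overline C$.} If $X^2v=0$, then $v+tXv\in C$ for all $t$. This forces $Xv=0$, so $X$ is elliptic and hence zero. The second claim follows from the leading term of $e^{tX}v$.

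(c) Call an operator \emph{hyperbolic} if it is nonzero and diagonalizable over $\R$. \emph{If $C$ is strictly convex, a hyperbolic $A\in\fh$ has a simple largest eigenvalue and kills no nonzero vector of $\overline C$.} The projections $\pi_\pm$ onto the two extreme eigenspaces are limits of multiples of $e^{\pm tA}$, so they preserve $\overline C$. No eigenvector is timelike, for otherwise $A$ would be a scalar, whereas it is traceless. So the convex set $\pi_+C$, which is open in the top eigenspace, lies in $\partial C$. That eigenspace is therefore spanned by one null vector $x_+$. Suppose $Ap=0$ with $0\neq p\in\overline C$, and take a covector $\zeta$ positive on $\overline C\setminus\{0\}$. Then $\zeta\circ\pi_-$ supports $C$ at both $x_+$ and $p$, against strict convexity.

(d) Put $\fn=[\fh,\operatorname{rad}\fh]$. By standard Lie theory it is an ideal of nilpotent operators, and $\fh/\fn$ is reductive. \emph{On a quotient module of $V$ killed by $\fn$, the centre of the image of $\fh$ is elliptic.} To see this, split the image of $T_v$, $v\in C$, as $S+Z$, with $S$ in the semisimple part and $Z$ central. Then $\operatorname{ad}S$ is elliptic, so $S$ is elliptic. Hence so is $Z$, and these $Z$ span the centre. Such a module is therefore completely reducible. If the semisimple part is compact, the group generated on the module has compact closure.

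From now on we assume that \emph{either $n\leq5$ or $C$ is regular}.

\paragraph{The reductive case.}
Suppose $\fn=0$, and write $V=V^{\fh}\oplus V_1\oplus\dots\oplus V_r$ with the $V_i$ irreducible and nontrivial. Antisymmetry gives $T(V_i,V_j)\subset V_i\cap V_j=0$ for $i\neq j$. So $\fh=\bigoplus\fh_i$, where $\fh_i$ acts on $V_i$ only.

If all the $\fh_i$ have compact semisimple part, then $\fh$ preserves an inner product and, by averaging, kills a timelike vector. Reversing the sign of the inner product on the orthogonal complement of this vector gives an invariant Lorentzian metric.

Otherwise some factor, say $\fh_1$, contains $\fsl(2,\R)$, and so it contains nilpotent and hyperbolic operators. By (b), $\dim V_1\geq3$ and $V_1\cap\overline C\neq\{0\}$. A second factor of this kind would force $n\geq6$, and for a regular cone it would contradict (c). So the sum $E$ of the other summands has an invariant inner product, and only $V_1$ remains.

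We claim that every hyperbolic element of $\fh_1$ has a simple largest eigenvalue. For regular cones this is (c). For $d=\dim V_1\leq5$ we use the list of irreducible representations of low dimension. The noncompact semisimple part of $\fh_1$ is one of the following:
\begin{itemize}
\item $\fsl(d,\R)$, $\fso(p,q)$ or $\mathfrak{sp}(4,\R)$ in the defining representation;
\item $\fsl(2,\mathbb{C})$ or $\fsl(2,\R)$ on $\mathbb{C}^2$;
\item $\fsl(2,\R)$ on binary cubics or quartics.
\end{itemize}
By (b) no nonzero element has square zero. This leaves $\fso(1,d-1)$ and the last item, and for these the claim holds.

The commutant of $\fh_1$ is a division algebra acting on a top eigenline, so it is $\R$. Hence $V_1$ is absolutely irreducible, and by (d) $\fh_1$ is semisimple. Let $\fh_1=\fk\oplus\fa\oplus\mathfrak{u}$ be an Iwasawa decomposition. If $\dim\fa\geq2$, an element of $\fa$ exposing a facet of the convex hull of the $\fa$-weights would violate the claim. So $\fa=\R A$.

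The extreme eigenvalues of $A$ are simple, and they are opposite because of the Weyl reflection. The centralizer of $A$ in $\fk$ is elliptic, so it kills the two eigenlines. Take a Cartan subalgebra containing $A$, ordered with $A$ first. The highest and lowest weights are then opposite, so $V_1$ is self-dual. It thus has an invariant nondegenerate bilinear form $B$, unique up to scale, and hence either symmetric or skew.

The top eigenvector generates $V_1$ under $\fk$, so the $\fk$-fixed vectors span at most a line. Averaging a nonzero vector of $V_1\cap\overline C$ shows that they do span a line. The form $B$ is nondegenerate on this line, so $B$ is symmetric.

We now use the skew-torsion holonomy theorem of Olmos and Reggiani \cite{or} and Nagy \cite{na}. It concerns a subalgebra $\mathfrak{l}\subset\fso(d)$ that is irreducible on Euclidean $\R^d$ and contains all the contractions of a nonzero three-form. Either $\mathfrak{l}=\fso(d)$, or $\mathfrak{l}$ is simple, $\R^d$ is its adjoint representation, and every such three-form is a multiple of the bracket.

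A compact real form $\mathfrak{l}$ of $\fh_1\otimes\mathbb{C}$ preserves a Euclidean real form of $(V_1\otimes\mathbb{C},B)$. The spaces of such three-forms for $\mathfrak{l}$ and for $\fh_1$ have the same complexification, and it is nonzero. So the theorem applies.

In the first alternative $\fh_1=\fso(B)$, and real rank one makes $B$ Lorentzian. Adding $E$ gives an invariant Lorentzian metric on $V$. In the second, $V_1\cong\fh_1$ is simple of real rank one, and $\fk$ has a nonzero centre. Therefore $\fh_1=\fsu(1,k)$, and on $V_1$ every admissible tensor is a multiple of the bracket. For $k=1$ this is again the Lorentzian case.

\paragraph{The non-reductive case.}
Suppose $\fn\neq0$, and write $\fn^r$ for the span of products of $r$ operators in $\fn$. The key step is that, for an $\fh$-invariant subspace $I$ and $r\geq1$,
\begin{equation}
I\subset\fn^rV,\quad \fn^rI=0\qquad\Longrightarrow\qquad I\subset V^{\fh}.
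\label{key}
\end{equation}
Indeed the $T_w$ with $T\in P$ and $w\in I$ span an ideal $\mathfrak{b}$ of $\fh$, and $\mathfrak{b}V\subset I$ by antisymmetry. If $\mathfrak{b}\neq0$, Engel's theorem gives a nonzero $X\in\mathfrak{b}$ commuting with $\fn$. Then
\[
X^2V\subset X\fn^rV=\fn^rXV\subset\fn^rI=0,
\]
against (b). So $\mathfrak{b}=0$, which is (\ref{key}).

Let $m$ be the largest integer with $\fn^m\neq0$; by (b), $m\geq2$. If $m\geq3$, then (\ref{key}) with $I=\fn^{m-1}V$ and $r=2$ gives $\fn^m=0$. Hence $m=2$. Applying (\ref{key}) with $r=1$ shows that $Z=\fn^2V$ lies in $V^{\fh}$. For $X,Y\in\fn$ and $v\in C$ we get $[X,Y]v\in\fh v\cap V^{\fh}=0$. So $\fn$ is abelian, by (b).

Next we claim that
\begin{equation}
XY=\Phi(X,Y)\,p\otimes\xi\qquad(X,Y\in\fn),
\label{rankone}
\end{equation}
where $0\neq p\in Z\cap\overline C$, the covector $\xi$ is positive on $C$, and $\Phi$ is positive definite.

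Let $C$ be regular. By (b) the set $Z\cap\overline C$ is nonzero and lies in $\partial C$, so it is the ray of a vector $p$. For $X\neq0$ we then have $X^2=p\otimes\xi_X$, where $\xi_X$ supports $C$ at $p$. These covectors are positive multiples of each other because $C$ is $C^1$. Polarization gives (\ref{rankone}).

Let instead $n\leq5$. Fix $v\in C$, and let $N$ be the common kernel of $\fn^2$. Then $v\notin N$, and $N\supset\fn V\supset\fn v\oplus Z$, so
\[
\operatorname{codim}N+\dim\fn+\dim Z\leq5 .
\]
By (a), some $T_v$ is nonzero on $\fn v$. Thus $\operatorname{ad}T_v$ is elliptic and nonzero on $\fn$, and $\dim\fn\geq2$. If $\dim\fn=3$, the other two numbers equal $1$. If $\dim\fn=2$, then $\dim V/N\leq2$, so the elliptic operator $T_v$, which kills $v$, vanishes on $V/N$. It also kills $Z$, so it commutes with every $XY$. The operator-valued symmetric form $XY$ is then invariant under the rotations of the plane $\fn$, and so it is a scalar form times one operator. This operator has kernel $N$ and image $Z$, so the other two numbers are equal, and again both are $1$. This proves (\ref{rankone}), the signs being fixed by (b).

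In both cases $\fh$ kills $p$. It also preserves $\ker\xi$, and being spanned by elliptic operators it kills $\xi$. Hence it preserves $\Phi$.

The group generated by $\fh$ on $V/\fn V$ has compact closure. For regular cones, (c) and $\fh p=0$ exclude $\fsl(2,\R)$, so (d) applies. For $n\leq5$ this quotient has dimension at most two and an invariant covector, so the elliptic generators vanish on it. Averaging in the image of $C$, we find $v\in C$ with $\fh v\subset\fn V$, and we normalize $\xi(v)=1$.

Put $W=\fn v$ and $I=\fn(\ker\xi)$. By (\ref{rankone}) and (\ref{key}), $I\subset V^{\fh}\subset F_v$. Since $\fn V=W+I$, fact (a) gives $\fh v=W$. Let $\fk$ now be the stabilizer of $v$ in $\fh$, and put $E=F_v\cap\ker\xi$. Then
\[
\fh=\fk\oplus\fn,\qquad V=\R v\oplus W\oplus E,\qquad p\in E .
\]

We show that $\fn E=0$. For $T\in P$ and $w\in W$ write $T_w=K+X$, with $K\in\fk$ and $X\in\fn$. If $e\in E$, then $T_e\in\fk$, so $T_we=-T_ew\in W$. On the other hand $Ke+Xe\in F_v$. Therefore $Ke=-Xe\in I$, and so $K^2e=0$. As $K$ is elliptic, $Ke=Xe=0$. The vectors $Xv=-T_vw$ span $\fh v=W$, so these $X$ span $\fn$, as required.

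Finally split $E=\R p\oplus E'$ invariantly under $\fk$. Declare the plane of $v$ and $p$, the space $W$ and the space $E'$ mutually orthogonal. Take a $\fk$-invariant negative definite form on $E'$, and set
\[
\eta(v,v)=\eta(p,p)=0,\qquad\eta(v,p)=1,\qquad\eta(Xv,Yv)=-\Phi(X,Y).
\]
This metric is Lorentzian and $\fk$-invariant. Each $X\in\fn$ sends $v$ to $Xv$, sends $Yv$ to $\Phi(X,Y)p$ and kills $E$, so it is skew. Thus $\eta$ is $\fh$-invariant.

\paragraph{The exceptions occur.}
Let $V$ be the six-dimensional space of symmetric $3\times3$ matrices, and $C$ the positive definite ones. With the matrix units $E_{ij}$, put
\[
T(A,B)=A\sigma B-B\sigma A,\qquad\sigma=E_{12}-E_{21}.
\]
This is the Jacobi algebra, familiar from the theory of invariant cones \cite{ne}. It is admissible, since $T_AB=(A\sigma)B+B(A\sigma)^t$. On matrix units one checks that the values of $T$ span $V$ and that $T(E_{33},\cdot)=0$.

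For $n>6$, multiply $C$ by an orthant and extend $T$ by zero. For every $n\geq6$ the values of $T$ then span six dimensions, while $T_u=0$ on a subspace of dimension at least $n-5$. Complete antisymmetry would make these two subspaces orthogonal, which no nondegenerate metric allows.

It remains to find a regular invariant cone in $\fsu(1,k)$ for $k\geq2$. Write its elements as $iH$, with $H$ traceless and self-adjoint in signature $(1,k)$. Let $\ft$ consist of the diagonal ones, $H=\operatorname{diag}(\lambda_0,\dots,\lambda_k)$, with index $0$ timelike. Let $c_{\min}\subset\ft$ be generated by the vectors $e_0-e_j$; its dual is $c_{\max}=\{\lambda_0\geq\lambda_j\text{ for all }j\}$.

We use a theorem of Olshanski and Paneitz \cite{ol,pa}. Every closed convex cone $c$ between $c_{\min}$ and $c_{\max}$ that is symmetric in $\lambda_1,\dots,\lambda_k$ equals $\overline C\cap\ft$ for a unique invariant cone $C$. This cone consists of the conjugates of the interior of $c$, and the correspondence commutes with duality. Choose
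\[
c=\Big\{\lambda_0\geq0,\ \sum_{j\geq1}\lambda_j^2\leq\kappa\lambda_0^2\Big\},
\qquad1<\kappa<1+\frac{4}{k-1}.
\]
These are exactly the circular cones about $(k,-1,\dots,-1)$ lying strictly between $c_{\min}$ and $c_{\max}$. The family is therefore closed under duality. Since the dual of a strictly convex cone is $C^1$, it suffices to prove strict convexity.

If $H\in\partial C$ is not nilpotent, then by continuity its spectrum lies in $c\setminus\{0\}$. So $\lambda_0$ is simple. Its eigenline is a limit of timelike lines and is not null, so it is timelike. Hence $H$ is conjugate into $\partial c$, and it satisfies $(1+\kappa)\lambda_0^2-\tr H^2=0$.

A nilpotent $H$ with $H^2\neq0$ is conjugate to $-H$, so it is not in $\overline C$. The other nonzero nilpotents are $\pm x\langle x,\cdot\rangle$ with $x$ null. Two nonproportional ones have $\tr HH'\neq0$, so no point strictly between them is nilpotent.

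A segment of $\partial C$ not contained in a ray would thus be conjugate, near one of its interior points, to $H+tY$ with $0\neq H\in\partial c$. By second-order perturbation theory, the coefficients of $t$ and $t^2$ in the boundary equation give
\begin{gather*}
\kappa\lambda_0Y_{00}=\sum_{j\geq1}\lambda_jY_{jj},\\
\kappa Y_{00}^2=\sum_{j,l\geq1}|Y_{jl}|^2+2\sum_{j\geq1}\frac{\kappa\lambda_0+\lambda_j}{\lambda_0-\lambda_j}|Y_{0j}|^2 .
\end{gather*}
The fractions are positive. By Cauchy--Schwarz the first equation gives $\kappa Y_{00}^2\leq\sum_{j\geq1}Y_{jj}^2$, with equality only if the diagonal of $Y$ is proportional to $H$. The second equation then forces $Y$ to be proportional to $H$, a contradiction. So $C$ is regular.

The bracket is admissible for this cone. Its only invariant metrics are the multiples of the Killing form, of signature $(2k,k^2)$. We have proved the following.

\begin{theorem}\label{t2}
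Assume {\rm(C)} and {\rm(E)}, and fix an event.
\begin{itemize}
\item[\rm(i)] If $n\leq5$, then for every cone $T$ is completely antisymmetric with respect to some Lorentzian metric.
\item[\rm(ii)] For regular cones the same holds in every dimension, unless $V=\fsu(1,k)\oplus E$ with $k\geq2$, and $T$ is a nonzero multiple of the bracket plus a three-form on the Euclidean space $E$. In that case $T$ is completely antisymmetric for a non-Lorentzian metric. This exception occurs for every $k\geq2$.
\item[\rm(iii)] For every $n\geq6$ there are examples in which $T$ is completely antisymmetric for no metric of any signature.
\end{itemize}
\end{theorem}

Let us set these results beside earlier ones. Our starting point is the work of Fabbri \cite{f1}, see also \cite{f2}. There a metric is given, and the various symmetric connections built from it and from $\Gamma$ are required to coincide. That requirement implies (C) and strict (E) for the cones of the metric, so it is a special case of our hypotheses. A condition such as (C) is indispensable, because the Levi-Civita connection plus an arbitrary antisymmetric part satisfies (E).

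The programme of building geometry from light and free fall is due to Ehlers, Pirani and Schild \cite{eps}. Its passage to Weyl geometry was proved by Matveev and Scholz \cite{ms}, who do not need (C) but take quadratic cones and no torsion. The physical case for non-quadratic cones is discussed by Bernal, Javaloyes and S\'anchez \cite{bjs}.

For holomorphic cone structures, a condition on torsion of the type (\ref{eigen}) appears in the work of Hwang and Li \cite{hl}, continued by \v{C}ap and Neusser \cite{cn}. Rigidity theorems for particular classes of cones were obtained by Fu and Hwang \cite{fh} and by Frelik and Kry\'nski \cite{fk}. Theorem~\ref{t1} solves (\ref{eigen}) for every differentiable convex cone, with no homogeneity or genericity.

The theorem of \cite{or,na}, which we used, presupposes a Euclidean metric, and fact (a) adapts an observation of \cite{or}. The Lorentzian study of Ernst and Galaev \cite{eg} also starts from a metric. The theory of invariant cones \cite{ol,pa,ne} presupposes the Jacobi identity. Theorem~\ref{t2} assumes neither.

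\section{Physical Constraints in\\ Four Dimensions}
So far the metric has been found at one event at a time, and the cones have remained arbitrary. We now take $n=4$, assume (C) and (E), and suppose that $T\neq0$ at some event.

By Theorem~\ref{t2} there is a Lorentzian $\eta$ at that event for which $T$ is dual to an axial vector $b\neq0$. The proof gave one $\eta$ for all of $P$. The operators $T_u$ span the stabilizer of $b$ in $\fso(\eta)$, so $C$ is invariant under the corresponding connected group. There are three possibilities.

If $b$ is timelike for $\eta$, the group is $SO(3)$. The sections of $C$ orthogonal to $b$ are balls, and $C$ is quadratic.

If $b$ is null for $\eta$, put $\tau=\eta(b,\cdot)$ and $q(v)=\eta(v,v)$, in signature $(+,-,-,-)$. The square of a null rotation generator is a positive multiple of $b\otimes\tau$. By (b) we may choose the sign of $b$ so that $\tau>0$ on $C$, and then $b\in\overline C$. The orbits in $\tau>0$ are the level sets of $(\tau,q)$, and adding $b$ increases $q$. Hence $C=\{\tau>0,\ q>a\tau^2\}$ for some real $a$, and $C$ is again quadratic.

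If $b$ is spacelike for $\eta$, write $v=(y,z)\in b^\perp\oplus\R b$. On $b^\perp$ the operator $T_v$ is a multiple of the Lorentzian cross product with $y$. For $y\neq0$ it is elliptic only if $y$ is timelike. Since $C$ is open and connected, $y$ is timelike throughout $C$, say future pointing. With $r=\sqrt{\eta(y,y)}$, invariance under $SO_0(1,2)$ shows that $C$ is described by an interval of values of $z/r$. By (b), applied to null rotations, $\overline C$ contains the future cone of $b^\perp$, so the closure of this interval contains $0$. Thus
\begin{equation}
C=\{(y,z):\ y\text{ future timelike},\ -a_-r<z<a_+r\},
\label{cones}
\end{equation}
with $a_\pm\in[0,\infty]$ neither both zero nor both infinite. Conversely, each of these sets is a cone, because $r$ is concave, and $T$ is admissible for it.

The cone (\ref{cones}) is quadratic when $a_-=a_+$. For unequal finite positive values, its section consists of two different half-ellipsoids joined along their equator, so it is regular but not $C^2$. If one of the values is $0$ or $\infty$, it is not even $C^1$. When $\{a_-,a_+\}=\{0,\infty\}$ it is the product of a three-dimensional Lorentz cone with a half-line, and we call it the \emph{product cone}.

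We next show that, except for the product cone, $G$ preserves a Lorentzian metric up to scale. This is clear for quadratic cones. Otherwise every nonzero element of $P$ has a spacelike axial vector. These axial vectors, together with zero, form an $SO_0(1,2)$-invariant subspace, which must then be $\R b$. So $\fh=\fso(1,2)$.

Since $G$ normalizes $\fh$, each of its elements preserves $b^\perp$ and $\R b$, and acts as $(r,z)\mapsto(\lambda r,\mu z)$. The interval $(-a_-,a_+)$ is invariant under multiplication by $\mu/\lambda$. Unless $C$ is the product cone, this interval has a finite nonzero endpoint, so $|\mu|=\lambda$, as required.

Parallel transport now spreads this conformal class over $M$, and we choose a metric $g$ in it. Each $T_u$ is infinitesimally conformal and traceless, hence skew. The connection (\ref{nabla}) is torsionless and conformal, hence a Weyl connection. With $\Lambda$ the Levi-Civita connection of $g$ and $\phi$ a one-form, this means that
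\begin{equation}
\begin{gathered}
\Gamma^\rho_{\mu\nu}=\Lambda^\rho_{\mu\nu}
+\phi_\mu\delta^\rho_\nu+\phi_\nu\delta^\rho_\mu-g_{\mu\nu}\phi^\rho
+\alpha_\mu\delta^\rho_\nu+\tfrac12T^\rho{}_{\mu\nu},\\
T_{\rho\mu\nu}=T_{[\rho\mu\nu]} .
\end{gathered}
\label{general}
\end{equation}
If (E) is strict, then $\alpha=0$. If in addition $D$ preserves a volume density, we scale $g$ to have that volume. The trace of (\ref{general}) then gives $\phi=0$, leaving
\begin{equation}
\Gamma^\rho_{\mu\nu}=\Lambda^\rho_{\mu\nu}+\tfrac12Q^\rho{}_{\mu\nu},
\qquad Q_{\rho\mu\nu}=Q_{[\rho\mu\nu]} .
\label{metric}
\end{equation}

\begin{theorem}\label{t3}
Let $n=4$, assume {\rm(C)} and {\rm(E)}, and let $T\neq0$ at one event.
\begin{itemize}
\item[\rm(i)] The cones are quadratic or of the form {\rm(\ref{cones})}, and all of these occur. If they are $C^2$, they are quadratic at every event.
\item[\rm(ii)] Unless $C$ is the product cone, $M$ carries a Lorentzian metric for which the connection has the form {\rm(\ref{general})}. If moreover {\rm(E)} is strict and a volume density is parallel, it has the form {\rm(\ref{metric})}.
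\end{itemize}
For $C^1$ cones the hypothesis {\rm(E)} may be replaced by {\rm(L)}.
\end{theorem}

Torsion is essential in (i), since any constant cone on $\R^4$ satisfies (C) and (E) with the flat connection.

The product cone is a true exception in (ii). Multiply a three-dimensional Lorentzian Weyl space, whose Weyl form is not closed, by a line, and add a nonzero axial torsion on the first factor. Any metric making $T$ completely antisymmetric makes the line non-null. Some curvature operator of (\ref{nabla}) kills the line and has nonzero trace, so it is conformal for no such metric.

Under a curvature assumption, (\ref{general}) and (\ref{metric}) extend to all dimensions. Soci\'e-M\'ethou \cite{sm} proved that a convex body whose boundary is $C^2$ with positive definite second fundamental form is an ellipsoid whenever its projective automorphism group is noncompact. A cone over such a body is therefore either quadratic, or has $G$ equal to the dilations times a compact group. In the second case averaging, in the manner of Szab\'o \cite{sz}, gives an inner product and a timelike vector invariant under that compact group. In both cases $G$ preserves a Lorentzian conformal class, and the derivation of (\ref{general}) and (\ref{metric}) applies unchanged.

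The closest analogue of Theorem~\ref{t3}(i) known to us is due to Vincze and Ol\'ah \cite{vo}. They showed that a positive definite three-dimensional Finsler metric with more than one compatible connection has indicatrices of revolution. There an averaged Riemannian metric is available from the start, whereas the automorphism group of a light cone need not be compact modulo dilations.

Equation (\ref{metric}) is the connection proposed in \cite{f1}, with the metric now among the conclusions. This has a consequence for any theory obeying (C) and (E) in which torsion is proportional to a spin density. If the light cones are $C^2$, a trace-free spin density at a single event makes them Lorentzian throughout spacetime.

\section*{Conclusion}
We have found that the complete antisymmetry of trace-free torsion does not depend on postulating a metric. It follows from Causality and the Principle of Equivalence for arbitrary convex light cones up to dimension five, and for regular cones in every dimension. The metric can be taken Lorentzian, except in the family $\fsu(1,k)$. From dimension six onward there are non-regular cones for which no metric exists, and we have not classified those. In four dimensions all the cones compatible with trace-free torsion have been listed, and the only twice differentiable ones are those of relativity.

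\end{document}
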